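\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{A two-point maximum principle and one dimensional symmetry in a phase separation problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of K. Wang's theorem that positive
solutions of $\Delta u=uv^2$, $\Delta v=vu^2$ in $\R^n$ with linear growth
depend on a single variable. A maximum principle for $u(x)v(y)$ replaces
the Alt-Caffarelli-Friedman formula, and the spectral gap of the Gaussian
measure replaces the improvement of flatness. No singular limit is taken.
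\end{abstract}

\section{Introduction}

This paper is about classical solutions of the phase separation system
\begin{equation}\label{system}
\Delta u=uv^2,\qquad \Delta v=vu^2,\qquad u,v>0\quad\text{in }\R^n,
\end{equation}
where $n\geq2$. We give an elementary proof of the following theorem of
Wang \cite{W2}, which answers a De Giorgi type question of Berestycki,
Lin, Wei and Zhao \cite{BLWZ}.

\begin{thm}\label{main}
Let $(u,v)$ solve \eqref{system}, and suppose that for some constant $C$,
\begin{equation}\label{growth}
u(x)+v(x)\leq C(1+|x|)\qquad\text{for all }x\in\R^n.
\end{equation}
Then, in suitably rotated coordinates, $u$ and $v$ depend only on $x_n$.
\end{thm}

Some growth restriction is needed, since \cite{BTWW} provides solutions
of quadratic growth which are not one dimensional. Farina and Soave
\cite{FS} proved the related Gibbons type conjecture for solutions of
algebraic growth, and Soave and Terracini \cite{ST} extended both results
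to systems with more components.

The original proof occupies the two papers \cite{W1,W2}. It views large
scales of \eqref{system} as a singular perturbation problem, and uses the
uniform H\"older estimates of \cite{NTTV} and the description of the
segregated limits in \cite{DWZ,TT}. In \cite{W1}, a sharp perturbed form of
the Alt-Caffarelli-Friedman formula \cite{ACF}, obtained by rearrangement
on the sphere, leads to nondegeneracy and to a global Lipschitz bound.
In \cite{W2}, an improvement of flatness is proved by blowing up the
stationarity condition and excluding a defect measure. The proof then
returns to \cite{W1}, where a cone of monotonicity is constructed by
sliding and is afterwards enlarged to a half space.

We use none of these results. Our argument has three ingredients.

The first is a maximum principle for the product $u(x)v(y)$. It gives one
pointwise inequality, Proposition \ref{two point}, which implies both that
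$uv$ is bounded and that each component grows at least linearly. These
conclusions are known from \cite{W1}; see also \cite{SZ} for local
versions of the bound on $uv$. Doubling the variables is a classical
device, for which we refer to Ishii and Lions \cite{IL} and to Andrews and
Clutterbuck \cite{AC}. Ara\'ujo, Teixeira and Urbano \cite{ATU} used it in
place of a monotonicity formula in a two-phase problem for the infinity
Laplacian. We have not seen it applied to \eqref{system}.

The second is a comparison of two opposite inequalities. A monotonicity
formula of Weiss type \cite{We}, with a Gaussian weight as in Giga and Kohn
\cite{GK}, bounds the Dirichlet energy of $(u,v)$ from above by its $L^2$
norm. This is the Gaussian form of the frequency bound in \cite{W1}. The
Poincar\'e inequality goes the other way, provided the Gaussian is centered
so that a suitable truncation of $u-v$ has mean zero. The two bounds nearly
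agree, so $u-v$ is nearly affine. This gives flatness with a power rate
directly at each scale, and there is nothing to improve.

The third is the sliding method, in the tradition of \cite{BHM,F} and
\cite{W1}. We observe that it suffices to slide the scalar function $u-v$,
and we treat all translations in one connectedness argument.

The only outside tools are the maximum principle, the Harnack inequality
and interior estimates for linear equations \cite{GT}, and the expansion in
Hermite polynomials \cite{Bo}.

From now on we fix a solution of \eqref{system} and \eqref{growth}, and put
\[
w:=u-v,\qquad s:=u+v,\qquad \Gamma:=\{w=0\},\qquad
d(x):=\operatorname{dist}(x,\Gamma).
\]
Thus $\Delta w=-uv\,w$ and $\Delta s=uv\,s$. The positive constants $C$ and
$c$ may change at each occurrence. They may depend on $n$ and on the
solution, but never on points, translations or radii.

\section{The flatness estimate}\label{sec flat}

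All the information we need about the solution is contained in the next
statement, whose proof is completed in Section \ref{sec gap}.

\begin{thm}\label{flat}
Let $\alpha:=1/(n+2)$. The set $\Gamma$ is nonempty, $s\leq C(1+d)$, and
there is a vector $a\neq0$ such that for all $x,h\in\R^n$,
\begin{equation}\label{increment}
|w(x+h)-w(x)-a\cdot h|\leq\frac{C|h|}{(1+|h|+d(x))^{\alpha}}.
\end{equation}
\end{thm}

We first show how it implies Theorem \ref{main}. Write $f^h(x):=f(x+h)$.
The following lemma reduces the comparison of two translates of $(u,v)$ to
a scalar inequality.

\begin{lem}\label{order}
If $w^h\geq w$ in $\R^n$, then $u^h\geq u$ and $v^h\leq v$ in $\R^n$.
\end{lem}

\begin{proof}
Let $f:=v^h-v$. The hypothesis says that $u^h-u\geq f$. So on $\{f>0\}$ we
have $u^h>u$ and $u^h>f$, whence
\[
\Delta f=(u^h)^2f+v\big((u^h)^2-u^2\big)\geq f^3.
\]
Suppose $f(x_1)>0$. For every $\varepsilon>0$, the function
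$f-\varepsilon|x-x_1|^2$ attains its maximum, by \eqref{growth}. At a
maximum point $f\geq f(x_1)$ and $\Delta f\leq2n\varepsilon$. Hence
$f(x_1)^3\leq2n\varepsilon$ for every $\varepsilon>0$, which is absurd.
Thus $v^h\leq v$. Exchanging $u$ with $v$ and $h$ with $-h$ gives
$u^h\geq u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[
m(h):=\inf_{\R^n}\,(w^h-w).
\]
By \eqref{increment}, $w$ is Lipschitz, so $m$ is finite and continuous.
Also by \eqref{increment}, $m(\lambda a)>0$ for large $\lambda$.

We claim that $m$ has no zero in the half space $\{a\cdot h>0\}$. Suppose
that $a\cdot h>0$ and $m(h)=0$, and choose $x_j$ with
$w(x_j+h)-w(x_j)\to0$. By \eqref{increment}, $d(x_j)$ is bounded. Since
$s\leq C(1+d)$, the translates $(u,v)(x_j+\cdot)$ are locally uniformly
bounded. A subsequence therefore converges in $C^2_{loc}$ to a nonnegative
solution $(\bar u,\bar v)$ of the two equations in \eqref{system}. By Lemma
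\ref{order}, $\bar u^h\geq\bar u$ and $\bar v^h\leq\bar v$. Put
$\bar w:=\bar u-\bar v$. The nonnegative function
\[
f:=\bar w^h-\bar w=(\bar u^h-\bar u)+(\bar v-\bar v^h)
\]
vanishes at the origin and satisfies
\[
\Delta f\leq\bar v^2(\bar u^h-\bar u)+\bar u^2(\bar v-\bar v^h)
\leq(\bar u^2+\bar v^2)f.
\]
By the strong maximum principle $f\equiv0$, so $\bar w(kh)=\bar w(0)$ for
all positive integers $k$. But \eqref{increment} gives, in the limit,
\[
|\bar w(kh)-\bar w(0)-k\,a\cdot h|\leq C|kh|^{1-\alpha}.
\]
This is a contradiction for large $k$, and the claim follows.

The half space is connected, so $m>0$ on it. By continuity, if $a\cdot h=0$
then $m(h)\geq0$ and $m(-h)\geq0$. Lemma \ref{order}, applied to $h$ and
to $-h$, gives $u^h=u$ and $v^h=v$. Thus $u$ and $v$ are functions of
$a\cdot x$.
\end{proof}

It remains to prove Theorem \ref{flat}.

\section{A two-point maximum principle}

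For a positive function $f$ and $R>0$, we measure the size of $f$ at scale
$R$ around $x$ by
\[
M_Rf(x):=\sup_{y\in\R^n}e^{-|y|/(2nR)}f(x+y).
\]

\begin{prop}\label{two point}
There is an absolute constant $C_0$ such that for all $x\in\R^n$ and $R>0$,
\begin{equation}\label{product}
u(x)v(x)\leq C_0\left(\frac1{R^2}+\frac{\sqrt{M_Ru(x)\,M_Rv(x)}}{R}\right).
\end{equation}
\end{prop}

\begin{proof}
We may take $x=0$. Set
\[
A:=R^{-2}M_Ru(0)\,M_Rv(0),\qquad \ell:=\min\{R/2,\,A^{-1/4}\},\qquad
k:=\frac1{nR},
\]
and define, for $0\leq r\leq R$ and $z\in\R^n$,
\[
\rho(r):=R\sin\frac{\ell+r}{R},\qquad \psi(z):=\sqrt{1+k^2|z|^2}.
\]
Since $(\ell+r)/R\leq3/2<\pi/2$, we have
\[
\frac{\ell+r}2\leq\rho\leq\ell+r,\qquad 0<\rho'\leq1,\qquad
\rho''=-\frac{\rho}{R^2}.
\]
Also $|\nabla\psi|\leq k$ and $D^2\psi\leq k^2I$.

Consider $G(z,p):=\log u(z+p)+\log v(z-p)$. Its Hessians in $z$ and in $p$
coincide:
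\begin{equation}\label{hessians}
D_z^2G=D_p^2G.
\end{equation}
The system says that $\Delta\log u+|\nabla\log u|^2=v^2$, and likewise for
$v$. Adding these identities and using the parallelogram law, we get
\begin{equation}\label{identity}
v(z+p)^2+u(z-p)^2=\Delta_zG+\tfrac12|\nabla_zG|^2+\tfrac12|\nabla_pG|^2.
\end{equation}

By \eqref{growth}, the function
\[
Z(z,p):=\frac{u(z+p)\,v(z-p)}{e^{\psi(z)}\rho(|p|)^2},\qquad
z\in\R^n,\quad|p|\leq R,
\]
tends to zero uniformly as $|z|\to\infty$. Let $(z,p)$ be a maximum point.
Since $\log Z=G-\psi-2\log\rho$, at this point
\begin{equation}\label{z conditions}
|\nabla_zG|\leq k,\qquad D_z^2G\leq k^2I.
\end{equation}
There are three cases.

\medskip\noindent
{\bf Case 1: $0<|p|<R$.} Let $\xi:=p/|p|$. Maximality in $p$ and
\eqref{hessians} give
\[
|\nabla_pG|=\frac{2\rho'}{\rho},\qquad
D_z^2G(\xi,\xi)\leq(2\log\rho)''
=-\frac2{R^2}-2\Big(\frac{\rho'}{\rho}\Big)^2.
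\]
Insert this into \eqref{identity}, and use \eqref{z conditions} in the
$n-1$ directions orthogonal to $\xi$. The terms containing $\rho'$ cancel,
leaving
\[
0<v(z+p)^2+u(z-p)^2\leq(n-1)k^2+\frac{k^2}2-\frac2{R^2}<0.
\]
So this case does not occur.

\medskip\noindent
{\bf Case 2: $p=0$.} For $|q|\leq R$ we have
$G(z,q)-G(z,0)\leq2\log\big(\rho(|q|)/\rho(0)\big)$. Hence
$|\nabla_pG|\leq2\rho'(0)/\rho(0)\leq4/\ell$. By \eqref{identity} and
\eqref{z conditions},
\[
2u(z)v(z)\leq u(z)^2+v(z)^2\leq nk^2+\frac{k^2}2+\frac8{\ell^2}
\leq\frac9{\ell^2}.
\]
Therefore $\max Z\leq18\,\ell^{-4}$.

\medskip\noindent
{\bf Case 3: $|p|=R$.} Since $|z+p|+|z-p|\leq2|z|+2R$, the definition of
$A$ gives
\[
u(z+p)\,v(z-p)\leq R^2A\,e^{k|z|+1/n}\leq R^2A\,e^{\psi(z)+1}.
\]
Therefore $\max Z\leq4eA\leq11\,\ell^{-4}$.

\medskip
In either of the last two cases,
\[
u(0)v(0)=e\,\rho(0)^2Z(0,0)\leq18e\,\ell^{-2}
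\leq18e\,\big(4R^{-2}+\sqrt A\big),
\]
which is \eqref{product}.
\end{proof}

We now read \eqref{product} in two ways, first as an upper bound for its
left side and then as a lower bound for its right side.

\begin{coro}\label{consequences}
{\rm(i)} $\tau:=\sup_{\R^n}\sqrt{uv}$ is finite. In particular
$\min\{u,v\}\leq\tau$.

{\rm(ii)} Given $L,\delta>0$, there are $c,R_0>0$ with the following
property. If a point $x_0$ satisfies $u(x_0)v(x_0)\geq\delta$ and
$s(x)\leq L(1+|x-x_0|)$ for all $x$, then
\begin{equation}\label{nondeg}
\sup_{B_R(x_0)}w\geq cR,\qquad\inf_{B_R(x_0)}w\leq-cR\qquad
\text{for all }R\geq R_0.
\end{equation}
\end{coro}

\begin{proof}
(i) By \eqref{growth}, $M_Ru(x)$ and $M_Rv(x)$ are at most $C(1+|x|+R)$.
Let $R\to\infty$ in \eqref{product}.

(ii) Here constants may depend on $L$ and $\delta$. For $R\geq1$, both
$M_Ru(x_0)$ and $M_Rv(x_0)$ are at most $3nLR$. If also
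$R^2\geq2C_0/\delta$, their product is at least $(\delta R/2C_0)^2$, by
\eqref{product}. So each is at least $c_1R$, for some $c_1>0$. Choose $K$
so large that $L(1+t)e^{-t/(2n)}\leq c_1/2$ for $t\geq K$. Then points with
$|y|\geq KR$ contribute at most $c_1R/2$ to the suprema defining
$M_Ru(x_0)$ and $M_Rv(x_0)$. Consequently
\[
\sup_{B_{KR}(x_0)}u\geq c_1R,\qquad\sup_{B_{KR}(x_0)}v\geq c_1R.
\]
Since $w^+=u-\min\{u,v\}\geq u-\tau$, and likewise $w^-\geq v-\tau$, this
gives \eqref{nondeg}.
\end{proof}

Part (ii) applies to $x_0=0$ for some $L$ and $\delta$. Hence $w$ changes
sign, and $\Gamma$ is nonempty.

\section{A priori estimates}

Let $\gamma$ be the standard Gaussian probability measure on $\R^n$, and
write
\[
\av{f}_{x,r}:=\int f(x+ry)\,d\gamma(y).
\]
For fixed $K$, the density of this average is at least $c(n,K)r^{-n}$ on
$B_{Kr}(x)$. By \eqref{growth} and interior estimates, all derivatives of
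$u$ and $v$ grow at most polynomially. We may therefore differentiate under
the integral sign and use the identity
\begin{equation}\label{parts}
\int\nabla f\cdot\nabla g\,d\gamma=\int(y\cdot\nabla f-\Delta f)\,g\,d\gamma.
\end{equation}

\begin{lem}\label{weiss}
For all $x\in\R^n$ and $0<r\leq R$,
\begin{align}
r^2\av{|\nabla u|^2+|\nabla v|^2}_{x,r}&\leq\av{u^2+v^2}_{x,r},
\label{frequency}\\
R^{-2}\av{u^2+v^2}_{x,R}&\leq\tfrac32\,r^{-2}\av{u^2+v^2}_{x,r}.
\label{doubling}
\end{align}
\end{lem}

\begin{proof}
Let $U=(U_1,U_2):=r^{-1}(u,v)(x+ry)$, a function of $y$ and $r$. Then
\[
\Delta U=r^4(U_1U_2^2,\,U_2U_1^2),\qquad r\,\partial_rU=y\cdot\nabla U-U.
\]
Define
\[
H(r):=\int|U|^2d\gamma,\quad Q(r):=r^4\int U_1^2U_2^2\,d\gamma,\quad
W(r):=\int|\nabla U|^2d\gamma+Q-H.
\]
By \eqref{parts},
\begin{align*}
rH'&=2\int\big(|\nabla U|^2+U\cdot\Delta U-|U|^2\big)\,d\gamma=2W+2Q,\\
rW'&=2\int(y\cdot\nabla U-U)\cdot r\,\partial_rU\,d\gamma+4Q\geq4Q.
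\end{align*}
In particular $W$ is nondecreasing. If $W(r_0)>0$ for some $r_0$, then
$rH'\geq2W(r_0)$ for $r\geq r_0$, so $H\to\infty$ as $r\to\infty$. This
contradicts \eqref{growth}. Thus $W\leq0$, which implies \eqref{frequency}.

Next, $r(2H-W)'\leq4W\leq0$. Since $-H\leq W\leq0$, we obtain
\[
2H(R)\leq(2H-W)(R)\leq(2H-W)(r)\leq3H(r),
\]
which is \eqref{doubling}.
\end{proof}

The remaining estimates of this section are known from \cite{W1}. With
Corollary \ref{consequences} at hand, they take only a few lines.

\begin{lem}\label{size}
We have $c\leq s\leq C(1+d)$ in $\R^n$. Moreover, \eqref{nondeg} holds for
every $x_0\in\Gamma$, with $c$ and $R_0$ independent of $x_0$.
\end{lem}

\begin{proof}
The coefficient in $\Delta s=uv\,s$ is bounded. The Harnack inequality,
applied along a chain of unit balls, gives $s(x+y)\leq C^{1+|y|}s(x)$.
Hence $\av{s^2}_{x,1}\leq Cs(x)^2$.

Given $x$ and $y$, let $R:=1+|x-y|$. Since $s^2$ is subharmonic and
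$B_R(y)\subset B_{2R}(x)$, we deduce from \eqref{doubling} that
\[
s(y)^2\leq C\av{s^2}_{x,R}\leq CR^2\av{s^2}_{x,1}\leq CR^2s(x)^2.
\]
That is,
\begin{equation}\label{harnack}
s(y)\leq C(1+|x-y|)\,s(x)\qquad\text{for all }x,y\in\R^n.
\end{equation}

By \eqref{nondeg} at the origin, $s(y)\geq c|y|$ along some sequence
$|y|\to\infty$. Using this sequence in \eqref{harnack} gives $s(x)\geq c$.
If $x_0\in\Gamma$, then $s(x_0)=2\sqrt{u(x_0)v(x_0)}\leq2\tau$. So
$u(x_0)v(x_0)\geq c$, and \eqref{harnack} gives $s(y)\leq C(1+|y-x_0|)$.
This proves $s\leq C(1+d)$, and shows that Corollary
\ref{consequences}(ii) applies with the same $L$ and $\delta$ at all points
of $\Gamma$.
\end{proof}

\begin{lem}\label{gradient}
Let $x\in\R^n$ and $r:=(1+d(x))/2$. For every affine function $P$,
\begin{equation}\label{gradient estimate}
|\nabla w(x)-\nabla P|\leq\frac Cr\Big(1+\sup_{B_r(x)}|w-P|\Big).
\end{equation}
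In particular, $|\nabla w|\leq C$ in $\R^n$.
\end{lem}

\begin{proof}
Let $y\notin\Gamma$, and say $u(y)>v(y)$. Then $u>v$ in $B_{d(y)}(y)$. In
this ball $v\leq\tau$ and $u\geq c_1:=\frac12\inf s>0$, so
$\Delta v\geq c_1^2v$. The function
\[
z\mapsto\frac{\tau\sum_{i=1}^n\cosh\big(c_1(z_i-y_i)\big)}
{\cosh\big(c_1d(y)/\sqrt n\big)}
\]
solves the corresponding equation and is at least $\tau$ on the boundary of
the ball. By comparison, $v(y)\leq Ce^{-cd(y)}$. The case $u(y)<v(y)$ is
symmetric. Since $s\leq C(1+d)$, it follows that
\[
|\Delta w|=uv|w|\leq s^2\min\{u,v\}\leq Ce^{-cd}\qquad\text{in }\R^n.
\]

On $B_r(x)$ we have $r-1\leq d\leq3r$, so $|\Delta w|\leq Cr^{-2}$ there.
Now \eqref{gradient estimate} follows by applying to $f=w-P$ the interior
estimate
\[
|\nabla f(x)|\leq C\Big(r^{-1}\sup_{B_r(x)}|f|+r\sup_{B_r(x)}|\Delta f|\Big).
\]
For the last assertion take $P=0$, and note that $|w|\leq s\leq Cr$ on
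$B_r(x)$.
\end{proof}

\section{Flatness from the spectral gap}\label{sec gap}

We recall the Gaussian Poincar\'e inequality with its remainder. Let $f$ be
locally Lipschitz, with $f$ and $\nabla f$ of polynomial growth. Let
$f=\sum_{j\geq0}f_j$ be its orthogonal expansion in $L^2(\gamma)$, where
$f_j$ is a combination of Hermite polynomials of degree $j$. Then
$\int|\nabla f|^2d\gamma=\sum_jj\int f_j^2\,d\gamma$, and $f_1(y)=b\cdot y$
with $|b|^2\leq\int f^2d\gamma$. If $\int f\,d\gamma=0$, then $f_0=0$, and
therefore
\begin{equation}\label{gap}
\int(f-b\cdot y)^2d\gamma\leq\sum_{j\geq2}(j-1)\int f_j^2\,d\gamma
=\int\big(|\nabla f|^2-f^2\big)\,d\gamma.
\end{equation}

\begin{lem}\label{one scale}
There is an $R_1\geq1$ such that, for every $x_0\in\Gamma$ and $R\geq R_1$,
some vector $a_R$ satisfies
\begin{equation}\label{approx}
|w(x)-a_R\cdot(x-x_0)|\leq CR^{1-\alpha}\qquad\text{for }x\in B_R(x_0).
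\end{equation}
\end{lem}

\begin{proof}
Translate $x_0$ to the origin, so that $s(x)\leq C(1+|x|)$ by Lemma
\ref{size}. Let
\[
\varphi:=(u-\tau)^+-(v-\tau)^+.
\]
Then $|\varphi-w|\leq\tau$. Since $u$ and $v$ never both exceed $\tau$,
\[
|\nabla\varphi|^2\leq|\nabla u|^2+|\nabla v|^2\ \text{ a.e.},\qquad
u^2+v^2-2\tau s\leq\varphi^2\leq s^2.
\]
So \eqref{frequency} yields, for every center $x$ and every $r>0$,
\begin{equation}\label{reverse}
r^2\av{|\nabla\varphi|^2}_{x,r}-\av{\varphi^2}_{x,r}\leq2\tau\av{s}_{x,r}.
\end{equation}

We now choose the center. As $w$ is Lipschitz,
$|\av{\varphi}_{x,r}-w(x)|\leq\tau+Cr$. Take $r=\varepsilon R$, where
$\varepsilon\in(0,1)$ is a small fixed constant, and take $R_1$ large. Then
\eqref{nondeg} shows that the continuous function
$x\mapsto\av{\varphi}_{x,r}$ takes both signs in $B_R$. Hence it vanishes
at some $\bar x\in B_R$.

Apply \eqref{gap} to $f(y):=\varphi(\bar x+ry)$, and put
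$P(x):=b\cdot(x-\bar x)/r$. Since $|b|^2\leq\av{s^2}_{\bar x,r}\leq CR^2$,
we have $|\nabla P|\leq C$. By \eqref{gap} and \eqref{reverse},
\[
\av{(\varphi-P)^2}_{\bar x,r}\leq2\tau\av{s}_{\bar x,r}\leq CR.
\]
The density of this average is at least $cR^{-n}$ on $B_{2R}$. Thus
$g:=w-P$ satisfies
\[
\int_{B_{2R}}g^2\leq CR^{n+1},\qquad|\nabla g|\leq C.
\]
Let $\sigma:=R^{1-\alpha}\leq R$, so that $\sigma^{n+2}=R^{n+1}$. For
$x\in B_R$, averaging over $B_\sigma(x)$ gives
\[
|g(x)|\leq C\sigma+C\Big(\sigma^{-n}\int_{B_{2R}}g^2\Big)^{1/2}\leq C\sigma.
\]
Since $w(0)=0$, we have $w(x)-\nabla P\cdot x=g(x)-g(0)$. So \eqref{approx}
holds with $a_R:=\nabla P$.
\end{proof}

A dyadic summation of Campanato type now finishes the argument.

\begin{proof}[Proof of Theorem \ref{flat}]
We have already seen that $\Gamma\neq\emptyset$ and $s\leq C(1+d)$. Fix
$x_0\in\Gamma$. Comparing \eqref{approx} for $R$ and $2R$ on $B_R(x_0)$, we
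find $|a_{2R}-a_R|\leq CR^{-\alpha}$. So along $R=2^jR_1$ the vectors $a_R$
converge to a vector $a$, and $|a_R-a|\leq CR^{-\alpha}$. Hence
\begin{equation}\label{global}
|w(x)-a\cdot(x-x_0)|\leq C(1+|x-x_0|)^{1-\alpha}\qquad
\text{for all }x\in\R^n,
\end{equation}
with $C$ independent of $x_0$. In particular $w(x)=a\cdot x+o(|x|)$ as
$|x|\to\infty$. This shows that $a$ does not depend on $x_0$ either and, by
\eqref{nondeg}, that $a\neq0$.

Given $x$, let $x_0$ be a nearest point of $\Gamma$. Using \eqref{global}
in \eqref{gradient estimate}, with $P(y)=a\cdot(y-x_0)$, we obtain
\begin{equation}\label{slope}
|\nabla w(x)-a|\leq C(1+d(x))^{-\alpha}.
\end{equation}
If $|h|\leq(1+d(x))/2$, then $1+d\geq(1+d(x))/2$ on the segment from $x$ to
$x+h$, and \eqref{increment} follows by integrating \eqref{slope} along it.
Otherwise $1+|h|+d(x)\leq3|h|$, and \eqref{global}, used at $x$ and at
$x+h$, gives
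\[
|w(x+h)-w(x)-a\cdot h|\leq C(1+|h|+d(x))^{1-\alpha}
\leq\frac{3C|h|}{(1+|h|+d(x))^{\alpha}}.\qedhere
\]
\end{proof}

\end{document}
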